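# On the cost of reliable numerical simulations of spatio-temporal chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clean Numerical Simulation (CNS) keeps a chaotic simulation reliable on an interval $[0,T]$ by making truncation and round-off errors exponentially small. For the complex Ginzburg–Landau equation (CGLE), the operation count of the physical-space algorithm of Hu and Liao amounts to about $T^7$ bit operations, and its reliability rests on an empirical law. In this paper a CNS algorithm in space-time is proposed, whose time-step does not shrink as the resolution grows. We prove that it gives $p$ correct bits on a domain of length $L$ in $LT(T+p)^3$ bit operations, up to logarithmic factors. This holds for all dispersion parameters and all analytic initial data, with or without defects. At fixed accuracy the cost is thus $T^4$. Up to logarithms, this cost is optimal among one-step Fourier–polynomial simulations that secure reliability by bounding their noise, whereas stable Taylor algorithms in that class need at least $T^5$. The algorithm extends to the Kuramoto–Sivashinsky and periodic Navier–Stokes equations. All results are theoretical.

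## 1. Introduction

Since Poincaré [1] and Lorenz [2] it has been known that a chaotic system amplifies small disturbances, including those made by a computer. For uniformly hyperbolic systems a noisy orbit is shadowed by a true one [3]. Shadowing can fail for other systems [4], and it does not deliver the orbit with the prescribed initial condition.

Liao [5] introduced the Clean Numerical Simulation (CNS) to compute that orbit. It uses a Taylor expansion of high order $M$ and arithmetic with $N_s$ digits. Its working hypothesis is that noise of initial level $\mathcal E_0$ grows as
$$\mathcal E(t)=\mathcal E_0e^{\mu t},\tag{1}$$
and reaches a critical level $\mathcal E_c$ at the critical predictable time $T_c$.

Lin et al. [6] applied the CNS to a PDE in spectral space. Hu and Liao [7] gave a much faster algorithm in physical space. For a chaotic solution of the complex Ginzburg–Landau equation (CGLE), computed with $N$ Fourier modes, they observed that
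$$T_c\approx\min\{1.643N-154,\;45N_s-140\},\tag{2}$$
and that double precision gives wrong statistics. They left open how to balance the spatial and temporal errors, and whether the CNS can handle defects. Self-adaptive precision [8] and better parallel implementations [9] have since accelerated the CNS. They retain the explicit Taylor step, and so do not change the power of $T$ in its cost.

In related work, polynomial ODEs have been solved with polynomial bit complexity [10], and there are rigorous Fourier–Chebyshev integrators for parabolic PDEs [11–13]. The closest of these is that of Cadiot and Lessard [12], who bound the inverse of the linear part uniformly in the stiffness, for real symbols. These integrators validate individual computations. To our knowledge, no bit cost nearly linear in the size of the space-time expansion has been proved for these equations.

In this paper we prove such a bound. The CGLE is solved to $p$ bits on $[0,L]\times[0,T]$ in
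$$\widetilde O\big(LT(T+p)^3\big)$$
bit operations, where $\widetilde O$ omits logarithmic factors (Theorem 1). For the new algorithm, (1) and the linear form of (2) become proved bounds.

Several ingredients are classical. The temporal discretization is a collocation form of the ultraspherical method [14]. Its energy weight comes from the Chebyshev theory of advection [15], and graded initial steps are standard [16]. The recursion in the number of digits is a form of Kiełbasiński's cascade refinement [17]. Our contribution is to combine them into a nonlinear solver whose cost is nearly linear in modes, order and digits simultaneously, and to prove matching lower bounds.

Section 2 describes and analyses the algorithm. Section 3 treats the influence of noise on statistics and derives the lower bounds. Section 4 contains concluding remarks.

## 2. CNS algorithms for stiff spatio-temporal chaos

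Write the CGLE as
$$A_t=\nu A_{xx}+F(A),\qquad \nu=1+ic_1,\qquad F(A)=A-(1-ic_3)|A|^2A,\tag{3}$$
with period $L\ge1$ and $A(x,0)=f(x)$. We assume that $f$ is holomorphic and bounded by $R_0$ in a strip $|\operatorname{Im}x|<\sigma_0$. This includes the case of [7]:
$$c_1=2,\quad c_3=1,\quad L=256,\quad f=(1+i)\cos\frac{4\pi x}{L}+\cos\frac{8\pi x}{L}.\tag{4}$$

In §§2.1–2.7, the positive constants $C,c$ and those implied by $O(\cdot)$ depend only on $c_1,c_3,\sigma_0,R_0$. In particular they are independent of $L$.

We count bit operations on a random-access machine, where a $b$-bit arithmetic operation costs $O(b\log b)$ [18]. The parameters and the grid values of $f$ are supplied to the working precision.

### 2.1. The Taylor algorithm in physical space

On $N$ equidistant points, Fourier collocation turns (3) into
$$\dot a+\Lambda a=F(a),\qquad a\in\mathbb C^N.\tag{5}$$
Here $F$ acts pointwise. The discrete Fourier transform diagonalizes $\Lambda$, with eigenvalues $\lambda_k=\nu(2\pi k/L)^2$ for $-N/2\le k<N/2$. Note that $|\lambda_k|=|\nu|\operatorname{Re}\lambda_k$. For a grid vector, $|a|$ denotes the root mean square of its entries.

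On the linear part of (5), a Taylor step multiplies mode $k$ by $\sum_{m\le M}(-z)^m/m!$, where $z=\lambda_k\Delta t$. If $|z|\ge3M$, each term is at most one third of the next in modulus, so the sum has modulus at least $3^M/2>1$. Linear stability of the modes up to $K=N/2$ therefore requires
$$(2\pi K/L)^2\,\Delta t<3M.\tag{6}$$

Fix $L$ and the accuracy, and take $N$, $M$ and $N_s$ proportional to $T$, following (2) and [8]. Then (6) forces at least of order $T^2$ steps, and each arithmetic operation costs $\widetilde O(T)$. The resulting counts, without logarithms, are as follows.

| Algorithm | Operations per step | Steps | Bit operations |
|---|---|---|---|
| Taylor, spectral space [6, 7] | $N^3M^3$ | $T^2$ | $T^9$ |
| Taylor, physical space [7] | $NM^3$ | $T^2$ | $T^7$ |
| The same, storing the series of $A\bar A$ | $NM^2$ | $T^2$ | $T^6$ |
| The same, with fast series products [19] | $NM$ | $T^2$ | $T^5$ |
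| This paper | $NM$ | $T$ | $T^4$ |

An implicit method avoids (6), but its equations must be solved to about $T$ digits. A linearly convergent iteration needs about $T$ sweeps for this, which cancels the gain. This second obstacle is removed in §2.5.

### 2.2. The CNS algorithm in space-time

Let $M+1\ge4$ be a power of two, and let $N$ be the least power of two with $N\ge LM$. Then $\|\Lambda\|\le CM^2$.

Let $R\ge1$ be the bound on $|A|$ from Lemma 2 below. Define $\Phi(z)$ by clipping the real and imaginary parts of $z$ to $[-4R,4R]$ and then applying $F$. Thus $\Phi=F$ for $|z|\le4R$, and $\Phi$ has a global Lipschitz constant $\ell$.

Map the step $[t_j,t_{j+1}]$ onto $s\in[-1,1]$, and put $\tau=(t_{j+1}-t_j)/2$. Let $\mathsf T_m,\mathsf U_m$ be the Chebyshev polynomials. The nodes are the zeros of $\mathsf U_M$,
$$s_m=\cos\frac{m\pi}{M+1},\qquad 1\le m\le M.$$
Given the stored vector $a^j$, we seek a $\mathbb C^N$-valued polynomial $v(s)$ of degree at most $M$ such that
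$$v(-1)=a^j,\qquad v'+\tau\Lambda v=\tau\Phi(v)\quad\text{at the nodes}.\tag{7}$$
The simulation $u(x,t)$ on this step is the trigonometric interpolant of $v$, and $a^{j+1}=v(1)$. Both are computed with uniform error at most $2^{-b}$. The vector $a^0$ holds the grid values of $f$ to the same accuracy.

For values at the nodes we use the norm
$$\|v\|^2=\sum_m w_m|v(s_m)|^2,\qquad w_m=\frac{\pi(1-s_m)}{M+1}.$$
The weights satisfy $\sum w_m<\pi$ and $w_m\ge(M+1)^{-3}$.

**Lemma 1.** *For any $a$ and nodal data $g$, exactly one polynomial $v$ of degree at most $M$ satisfies $v(-1)=a$ and $v'+\tau\Lambda v=g$ at the nodes. Moreover,*
$$\|v\|\le C|a|+2\|g\|,\qquad |v(1)|\le|a|+C\|g\|,\qquad \max_{[-1,1]}|v|\le C(1+\tau\|\Lambda\|)|a|+C\|g\|.\tag{8}$$

*Proof.* Consider one Fourier mode, $v'+zv=g$ with $\operatorname{Re}z\ge0$, and first let $a=0$. The Gauss rule
$$\int_{-1}^1\chi(s)\sqrt{1-s^2}\,ds=\sum_m w_m(1+s_m)\chi(s_m)$$
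is exact for $\deg\chi\le2M-1$. Apply it to the polynomials $|v|^2/(1+s)$ and $v'\bar v/(1+s)$. The weight $w=\sqrt{(1-s)/(1+s)}$ satisfies $w'=-w/(1-s^2)$, and $|v|^2w$ vanishes at both ends. Hence
$$\operatorname{Re}\sum_m w_m(v'\bar v)(s_m)=\frac12\int(|v|^2)'w\,ds=\frac12\int\frac{|v|^2w}{1-s^2}\,ds\ge\frac12\|v\|^2.$$
Testing the equation with $v$ gives
$$(\tfrac12+\operatorname{Re}z)\|v\|\le\|g\|.\tag{9}$$
This proves uniqueness, and therefore existence, whenever $\operatorname{Re}z\ge0$.

For $z=\tau\lambda_k$, (9) gives $\|v'\|\le(1+|\nu|)\|g\|$. By Parseval's identity this also holds for vectors. The Cauchy–Schwarz inequality and the Gauss rule then yield
$$\max|v|\le\int|v'|\,ds\le\Big(\pi\int|v'|^2\sqrt{1-s^2}\,ds\Big)^{1/2}\le\sqrt{2\pi}\,\|v'\|\le C\|g\|.$$
For general $a$, apply these bounds to $v-a$, whose right-hand side is $g-\tau\Lambda a$. This proves the first and third inequalities in (8).

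For the second, it remains to treat $g=0$. Then $v(1)=\mathcal R(z)a$, where $\mathcal R$ is rational and has no pole in $\operatorname{Re}z\ge0$. If $z$ is imaginary, $\overline{v(-s)}$ solves the same equation at the nodes, so $|\mathcal R(z)|=1$. The maximum principle gives $|\mathcal R|\le1$ in the half-plane. ∎

Write the nodal values in Lemma 1 as $G_0a+Gg$, so that $\|G\|\le2$. Then (7) becomes
$$y=G_0a^j+\tau G\Phi(y).\tag{10}$$
If $\tau\ell\le1/4$, the right-hand side is a contraction with constant $1/2$, for all $N$, $M$ and $L$.

### 2.3. The time-step

The step is further limited only by the analyticity of the solution. Estimates of the following kind are known [20, 21]. We include a proof to make their uniformity clear.

**Lemma 2.** *The solution of (3) is global. There are positive constants $R,\sigma,h_*,\vartheta$ such that, for every $t'\ge0$, the function $A(x,t'+\zeta)$ is holomorphic and bounded by $R$ for*
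$$|\operatorname{Im}x|<\sigma,\qquad 0<|\zeta|<h_*,\qquad|\arg\zeta|<\vartheta.$$

*Proof.* Let $\rho=e^{-|x-x_0|}$ and $E=\int_{\mathbb R}\rho|A|^2dx$. Integration by parts and $\int\rho=2$ give
$$\tfrac12\dot E\le\int\rho\big(|A|^2-|A_x|^2+|\nu||A||A_x|-|A|^4\big)dx\le(1+\tfrac14|\nu|^2)E-\tfrac12E^2.$$
Thus $E\le C$ for all $x_0$ and $t$.

For $0<s\le1$, the kernel $\Gamma_s(x)=(4\pi\nu s)^{-1/2}e^{-x^2/(4\nu s)}$ has bounded $L^1$ norm and satisfies $|\Gamma_s|\le Cs^{-1/2}e^{-|x|}$. Let $Y$ be the supremum of $|A|$ up to some time of existence. The bound on $E$ gives
$$|\Gamma_s*A|\le Cs^{-1/2},\qquad|\Gamma_s*F(A)|\le Cs^{-1/2}Y.$$
Duhamel's formula from time $\max(0,t-s_0)$ yields $Y\le Cs_0^{-1/2}+Cs_0^{1/2}Y$. A small fixed $s_0$ gives $Y\le C$, and hence global existence.

Now regard $(A,\bar A)$ as the solution of a polynomial system, and use the moving coordinate $x+\eta\zeta$. The Duhamel kernels are $\Gamma_\zeta(x+\eta\zeta)$ and its analogue with $\bar\nu$. They are holomorphic in $(\eta,\zeta)$ and bounded in $L^1$ for
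$$|\eta|<1,\qquad|\zeta|<1,\qquad|\arg\zeta|<\vartheta=\tfrac12(\pi/2-|\arg\nu|).$$
Picard iteration along rays therefore gives a bounded holomorphic solution for $|\zeta|\le h_1$. Both $h_1$ and the bound are controlled by the supremum of the data. This has two consequences.

(a) Taking $\zeta=h_1$ and varying $\eta$ shows that $A(\cdot,t)$ is bounded in the strip of half-width $h_1$ for all $t\ge h_1$.

(b) Taking $\eta=0$ shows that data bounded in a strip give a solution bounded in that strip, for small $\zeta$ in the sector.

Decrease $h_1$ so that (b) applies to $f$. Then (a) and (b) bound every time slice in one fixed strip. A further application of (b) completes the proof. ∎

Fix a sufficiently small power of two $h\le1$, depending only on $c_1,c_3,\sigma_0,R_0$, with $h\ell\le1/2$ and $3h\le h_*$. We use the mesh
$$t_0=0,\qquad t_1=hN^{-3},\qquad t_{j+1}=t_j+\min(t_j,h)\quad(j\ge1).\tag{11}$$
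It reaches time $T$ in $O(T+\log N)$ steps. The short initial steps are needed because $A$ need not be analytic in time at $t=0$.

### 2.4. A criterion of reliability

Reliability can be certified without a second simulation. Let $r=u_t-\nu u_{xx}-F(u)$, $e=A-u$ and $\gamma=|1-ic_3|$. The identity $|A|^2A-|u|^2u=|A|^2e+(|A|^2-|u|^2)u$ gives
$$\operatorname{Re}\big[(F(A)-F(u))\bar e\big]\le\big(1-|A|^2+\gamma|A||u|+\gamma|u|^2\big)|e|^2\le\mu_u|e|^2,$$
where $\mu_u=1+(\gamma+\gamma^2/4)\max|u|^2$. By Gronwall's inequality,
$$\|e(t)\|_{L^2}\le \exp(\mu_ut)\Big(\|f-u(0)\|_{L^2}+\sum_{0<t_j\le t}\|u(t_j^+)-u(t_j^-)\|_{L^2}+\int_0^t\|r\|_{L^2}\,dt'\Big).\tag{12}$$
On each step, $r$ is a Fourier–Chebyshev polynomial of at most three times the degrees of $u$. A few padded FFTs give its coefficients and bound $\max|u|$ within a fixed factor.

Conversely, an accurate simulation has a small residual. Suppose that $u$ has degree $K$ in $x$ and $M$ in $t$ on a step of length $\Delta t\le1$, and that $|e|\le\delta\le1$ there. Lemma 2 and (3) bound $A_{xxxx}$ and $A_{tt}$. The Bernstein and Markov inequalities give $|u_{xxxx}|\le CK^4$ and $|u_{tt}|\le CM^4/\Delta t^2$. The Landau–Kolmogorov interpolation inequalities then yield
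$$|e_x|+|e_{xx}|+|e_t|+|r|\le C\big(K^2+(M+1)^2/\Delta t\big)\sqrt\delta.\tag{13}$$

### 2.5. Computational efficiency

Put $n=NM$ and $W(b)=nb\log b\,\log n$, and assume $b\ge b_0=\max(8,\lceil\log_2n\rceil)$. The norm $\|\cdot\|$, the maximum norm and the norms of the coefficient arrays differ by factors at most $n^C$. Passing between them therefore costs only $O(\log n)$ guard bits.

**Lemma 3.** *For data bounded by $n^C$, the coefficients, nodal values and end value of the polynomial in Lemma 1 can be computed with error $2^{-b}$ in $O(W(b))$ bit operations.*

*Proof.* Subtract $a$ and take the FFT in space. For each mode we must then solve $v'+zv=g$ with $v(-1)=0$. A fast sine transform expands the interpolant of $g$ in $\mathsf U_0,\dots,\mathsf U_{M-1}$. Write $v=\sum_{m<M}\xi_m(\mathsf T_m+\mathsf T_{m+1})$, and use
$$\mathsf T_m'=m\mathsf U_{m-1},\qquad 2\mathsf T_m=\mathsf U_m-\mathsf U_{m-2}\ \ (m\ge1),\qquad\mathsf T_0=\mathsf U_0,\qquad\mathsf U_{-1}=0.$$
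Since $\mathsf U_M$ vanishes at the nodes, $\xi$ solves an $M\times M$ system whose matrix $H$ has four diagonals.

Clearly $\|H\|\le n^C$. Also $\|H^{-1}\|\le n^C$, because (8) bounds the Chebyshev coefficients of $v$, and the $\xi_m$ are their alternating partial sums. Givens rotations solve the system in $O(M)$ operations. A cosine transform and an inverse FFT return the nodal values.

This takes $O(n\log n)$ arithmetic operations in all. The Givens solution and the FFT have normwise backward errors bounded by the unit round-off times a polynomial in the dimension [22, Chs. 8, 19, 24]. Hence $b+O(\log n)$ bits suffice. ∎

The next lemma allows most iterations to be done in low precision.

**Lemma 4.** *Let $B=\tau GD$, where $D$ is a pointwise real-linear map of norm at most $\ell$, so that $\|B\|\le1/2$. Given $\|g\|\le1$, one can find $\xi$ with $\|g-(I-B)\xi\|\le2^{-b}$ in $O(W(b)\log(nb))$ bit operations.*

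*Proof.* We define a procedure $\operatorname{Solve}(g,b)$. If $b\le b_0$, start from $\xi=0$ and iterate $\xi\leftarrow g+B\xi$ a total of $b_0+2$ times, with $O(b_0)$ bits. Otherwise put $b'=\lceil b/2\rceil+1$ and proceed as follows.

1. Set $\xi_1=\operatorname{Solve}(g,b')$.
2. Compute $g_1$ within $2^{-b-1}$ of $g-(I-B)\xi_1$. Then $\|g_1\|\le2^{1-b'}$.
3. Set $\xi_2=\operatorname{Solve}(2^{b'-1}g_1,b')$, and return $\xi_1+2^{1-b'}\xi_2$.

The residual is at most $2^{-b-1}+2^{1-2b'}\le2^{-b}$.

A call with parameter $b$ reads only $b+O(\log n)$ bits of each entry of $g$ and $D$, and returns numbers of $O(b+\log n)$ bits. At depth $d$ there are $2^d$ calls, each with parameter at most $2^{-d}b+3$. By Lemma 3, each of the $O(\log b)$ inner levels costs $O(W(b))$. The $O(b/b_0)$ terminal calls together cost $O(bW(b_0))=O(W(b)\log n)$. ∎

**Proposition 1.** *If all entries of the solution $y_*$ of (10) have modulus at most $2R$, one step of the algorithm costs $O(nb\log^4(nb))$ bit operations.*

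*Proof.* For any fixed $C_1$, $O(\log n)$ iterations of the contraction (10) give $\|y-y_*\|\le n^{-C_1}$. If $C_1$ is large, all entries in this ball are at most $3R$, so $\Phi=F$ there.

Apply Newton's method to $\Psi(y)=y-G_0a^j-\tau GF(y)$. The derivative has the form $I-B$ of Lemma 4, and its inverse has norm at most 2. Solving each Newton equation by that lemma gives
$$\|y_{\rm new}-y_*\|\le n^{C}\|y-y_*\|^2+C2^{-b},$$
with $C$ independent of $C_1$. Choose $C_1$ large and add $O(\log n)$ guard bits to $b$. The iterates then stay in the ball and reach the required accuracy after $O(\log b)$ Newton steps. Lemma 3 recovers $u$ and $a^{j+1}$. ∎

### 2.6. Validity of the algorithm

**Proposition 2.** *There is a constant $\mu>0$ such that*
$$\max_x|u(x,t)-A(x,t)|\le N^C\big(e^{-cM}+2^{-b}\big)e^{\mu t}\tag{14}$$
*as long as the right-hand side is at most 1. Up to that time, the hypothesis of Proposition 1 holds at every step.*

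*Proof.* Let $a(t)$ be the vector of grid values of $A$, and let $\varepsilon$ denote quantities bounded by $N^Ce^{-cM}$. Lemma 2 gives $|\hat A_k|\le Re^{-2\pi\sigma|k|/L}$, so
$$\sum_{|k|\ge N/2}(1+|\lambda_k|)|\hat A_k|\le\varepsilon.$$
By the aliasing formula, the interpolant of $a$ is within $\varepsilon$ of $A$, and $a$ satisfies (5) with residual at most $\varepsilon$.

We claim that on each step there is a polynomial $\tilde v$ of degree at most $M$ with
$$|\tilde v-a|+|\tilde v'+\tau\Lambda\tilde v-\tau\Phi(\tilde v)|\le\varepsilon.\tag{15}$$
For $j\ge1$ we have $2\tau\le t_j$, so Lemma 2 applies with $t'=t_j-2\tau$. It shows that $a$ is holomorphic and bounded in a fixed Bernstein ellipse in $s$. The truncated Chebyshev series of $a$ then satisfies (15).

For $j=0$, let $\tilde a$ solve (5) with $\tilde a(0)=a(0)$. In the maximum norm, $\Lambda$ has norm at most $\sum|\lambda_k|\le CN^3$. Since $h$ is small, Picard iteration for $\tilde a$ and its conjugate shows that $\tilde a$ is holomorphic and bounded by $2R$ for $|t|\le3t_1$. As $\operatorname{Re}\lambda_k\ge0$, Gronwall's inequality gives $|\tilde a-a|\le\varepsilon$ on $[0,t_1]$. The truncated Chebyshev series of $\tilde a$ therefore satisfies (15).

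Put $e_j=|a^j-a(t_j)|$ and $\psi=v-\tilde v$. At the nodes, $\psi'+\tau\Lambda\psi=g$ with $\|g\|\le\tau\ell\|\psi\|+\varepsilon$. Since $2\tau\ell\le1/2$, the first inequality in (8) gives $\|\psi\|\le Ce_j+\varepsilon$. The second then gives
$$e_{j+1}\le(1+C\tau)e_j+\varepsilon+2^{-b}.$$
Hence $e_j\le(j+1)e^{Ct_j}(\varepsilon+2^{-b})$, where $j=O(t_j+\log N)$.

The third inequality in (8) bounds $\psi$ on the whole step by $N^Ce_j+\varepsilon$. Trigonometric interpolation loses at most a further factor $\sqrt N$. This proves (14), both for the interpolant of $v$ and for $u$. In particular the entries of $v$ are at most $R+1\le2R$, so Proposition 1 applies to each step in turn. ∎

### 2.7. Relationship between $T_c$, the noise and the cost

The algorithm uses $N_s=O(b+\log N)$ digits. For $\mathcal E_c\le1$, (14) therefore gives
$$T_c\ge c\min\{N/L,\;N_s\}-C\log(N/\mathcal E_c),\tag{16}$$
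which is a proved counterpart of (2). The choice $N\approx LM$ puts the spatial and temporal errors under the same exponential bound.

**Theorem 1.** *Let $T,p\ge1$ and $P=T+p+\log L$. With $M=O(P)$, $N=O(LP)$ and $N_s=O(P)$, the algorithm gives*
$$|u(x,t)-A(x,t)|\le2^{-p}\qquad(0\le x\le L,\ 0\le t\le T)$$
*in $O\big(LTP^3\log^5(LP)\big)$ bit operations.*

*Proof.* Take $b=M$, with $M$ between $C_2P$ and $2C_2P+1$ for a large constant $C_2$. Then (14) is at most $2^{-p}$ on $[0,T]$. There are $O(T+\log N)$ steps, and by Proposition 1 each costs $O(LP^3\log^4(LP))$. ∎

No lower bound on $|A|$ was used, so the theorem covers defect chaos as well as phase chaos. By (13), replacing $p$ with a constant multiple of $P$ also makes the certificate (12) smaller than $2^{-p}$, at the same order of cost.

### 2.8. Other dissipative equations

On a fixed $d$-dimensional torus, consider
$$\mathbf w_t+\Lambda\mathbf w=\mathcal BF(\mathbf w)+\mathbf g,$$
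where $F$ is a polynomial map and $\mathbf g(x)$ is a trigonometric polynomial. Let $\Lambda$ be a scalar Fourier multiplier and $\mathcal B$ a matrix multiplier. Assume that their symbols can be evaluated in nearly linear time and satisfy
$$c|k|^2\le|\lambda_k|\le C(1+|k|)^q,\qquad|\lambda_k|\le C\operatorname{Re}\lambda_k,\qquad|\mathcal B_k|\le C(1+|\lambda_k|)^\beta,$$
with $q$ an integer and $0\le\beta<1$.

**Theorem 2.** *Suppose the initial data are analytic and $\sum_k|\hat{\mathbf w}_k(t)|\le R_1$ for $0\le t\le T+1$. Then $\mathbf w$ can be computed on $[0,T]$ with uniform error $2^{-p}$ in $\widetilde O\big(T(T+p)^{d+2}\big)$ bit operations. The constants depend on the equation, the data and $R_1$.*

*Proof.* The preceding argument changes in three places.

First, for $|\eta|,|\zeta|<1$ and $\zeta$ in a small sector,
$$|e^{-\zeta\lambda_k+i\zeta\eta\cdot k}|\le C,\qquad|\mathcal B_ke^{-\zeta\lambda_k+i\zeta\eta\cdot k}|\le C|\zeta|^{-\beta}.$$
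The singularity is integrable. The Picard argument of Lemma 2 therefore applies in the algebra of absolutely convergent Fourier series.

Second, (9) gives
$$\|\tau G\mathcal B\|\le\sup_k\frac{\tau|\mathcal B_k|}{1/2+\tau\operatorname{Re}\lambda_k}\le C\tau^{1-\beta}.$$
For a small fixed $h$, the analogue of (10) is again a contraction with constant $1/2$. Take $N=M+1$ points in each direction. Then §2.5 applies with $n=N^dM$ and $B=\tau G\mathcal BD$.

Third, take $t_1=hN^{-d-q}$, since both multipliers have maximum norm at most $CN^{d+q}$. Then (15) follows as before, and the contraction gives $\|\psi\|\le Ce_j+\varepsilon$. As $\|\mathcal B\|\le N^C$, the error recursion becomes $e_{j+1}\le N^Ce_j+\varepsilon+2^{-b}$. The total amplification $N^{O(T+\log N)}$ is absorbed by taking $b=M=O((T+p)\log(T+p))$. ∎

For the Kuramoto–Sivashinsky equation, take $\Lambda=\partial_x^4$ and $\mathcal BF=-\mathbf w_{xx}-(\mathbf w^2)_x/2$. For the Navier–Stokes equations, take $\Lambda=-\Delta/\mathrm{Re}$ and $\mathcal BF=-\mathbb P\nabla\cdot(\mathbf w\otimes\mathbf w)$, with $\mathbb P$ the Leray projection. In both cases $\beta=1/2$.

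For $d\le3$, an $H^2$ bound supplies $R_1$. Such a bound holds for all time for the one-dimensional Kuramoto–Sivashinsky equation, and for two-dimensional flow with a mean-zero force [23, 24]. At fixed accuracy their costs are thus $\widetilde O(T^4)$ and $\widetilde O(T^5)$. In three dimensions the cost is $\widetilde O(T^6)$, conditional on that bound.

## 3. Influence of numerical noise on statistics and on the necessary cost

We now show that exponentially small noise can be necessary even for statistics, and then determine the resolution that it requires. Constants in this section may depend on $L$ and on the solution.

In [7], the statistics changed after noise broke a spatial symmetry. The following example exhibits this mechanism rigorously, at the same dispersion parameters.

**Theorem 3.** *Let $c_1=2$ and $c_3=1$. For some $L$ near $2\pi$, (3) has a solution $A=e^{i\omega t}V(x)$ with $\omega\ne0$, where $V$ is even and nonconstant and $|V|\le1/10$. It also has a solution $\tilde A$ such that*
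$$|\tilde A-A|\le Ce^{t/2}\quad(t\le0),\qquad|\tilde A|\to1\ \text{ uniformly as }t\to+\infty.$$

*Proof.* Put $q=2\pi/L$ and $\xi=qx$. Seek $V=\eta S$ with $S=\cos\xi+S_1$, where $S_1\in H^2$ is even and orthogonal to $\cos\xi$. The equation is
$$(1-i\omega)S+\nu q^2S_{\xi\xi}-\eta^2(1-ic_3)|S|^2S=0.$$
At $\eta=0$ it has the solution $(\omega,q^2,S_1)=(-c_1,1,0)$. The derivative in these variables is
$$(\dot\omega,\dot\alpha,\dot S)\mapsto-(i\dot\omega+\nu\dot\alpha)\cos\xi+\nu(\dot S+\dot S_{\xi\xi}),$$
where $\alpha=q^2$. Since $i$ and $\nu$ are independent over $\mathbb R$, this is an isomorphism onto the even $L^2$ functions. The implicit function theorem gives $V$ for small $\eta>0$.

Pass to the frame rotating with frequency $\omega$, rescale time by $q^2$, and subtract $V$. On a small ball in $H^1$, the equation is a small Lipschitz perturbation of $Z_t=\nu(Z+Z_{\xi\xi})$. The constant mode of this linear equation has growth rate 1, and all other modes have rates at most 0. The Lyapunov–Perron construction [25] therefore gives, for a fixed small nonzero mean value at $t=0$, a unique small solution that is $O(e^{3t/4})$ for $t\le0$. It depends continuously on $\eta$. We take it as $\tilde A$, and the first assertion follows since $3q^2/4>1/2$.

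At $\eta=0$ this solution is spatially constant, so its modulus tends to 1. The linearization about the uniform oscillation $e^{ic_3t}$ has, for $s=q^2k^2$, the matrix
$$\begin{pmatrix}-2-s&c_1s\\2c_3-c_1s&-s\end{pmatrix}.$$
Its trace is negative and its determinant is $s(5s-2)$. For $q$ near 1, all directions except the constant phase therefore decay. By linearized orbital stability [25], the circle of uniform oscillations attracts a neighbourhood whose size is independent of such $q$. By continuity, $\tilde A$ enters this neighbourhood for small $\eta>0$. ∎

A time shift of $A$ is only a phase rotation. Shifting and rotating $\tilde A$ thus shows that, for $t\le T-C$, an error of size
$$Ce^{-(T-t)/2}\tag{17}$$
at time $t$ can raise $|A|$ above $0.9$ from time $T$ onwards. Arbitrarily small noise can therefore change the long-time mean of $|A|^2$ from at most $0.01$ to 1.

To bound the resolution from below, we use the fact that cubing a polynomial triples its degree. Let $u(\theta,\xi)$ be a bounded family of even trigonometric polynomials in $\theta$, of degree at most $m$. Put
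$$u^*(\theta,\xi)=\overline{u(\bar\theta,\xi)},\qquad[u]_y=\sup_\xi\ \sup_{|\operatorname{Im}\theta|\le y}|u|.$$

**Lemma 5.** *Let $Q\ge2$ and $0<\epsilon<1$. Suppose that, for some $\xi$, a nonconstant Fourier mode of $u$ has a coefficient of modulus at least $1/Q$. Suppose also that*
$$[u^2u^*]_y\le Q[u]_y+\epsilon e^{3my}\qquad(y\ge0).\tag{18}$$
*Then $\log(1/\epsilon)\le Cm\log(mQ)$, with $C$ absolute.*

*Proof.* The maximum modulus of a polynomial of degree $d$ on the unit circle lies between its Mahler measure and $2^d$ times that measure. The measure is multiplicative [26]. If $v$ is even and of degree at most $K$, then $|v|$ and $|v^*|$ have the same maximum on the line $\operatorname{Im}\theta=y$, and this is also their maximum on the strip. Hence
$$[v]_y^3\le64^K[v^2v^*]_y.\tag{19}$$

Let $Y=\log(1/\epsilon)/(3m)$ and $\phi(y)=\log\max\{[u]_y,Q\}$. For $y\le Y$, the last term of (18) is at most 1. Thus (19) with $v=u$ gives $\phi(Y)\le m\log8+\log Q$.

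Fix $13\le y\le Y$ and write $\phi=\phi(y)$. Let $v$ be the truncation of $u$ to degree $K=\lfloor3\phi/13\rfloor$. Since $|\hat u_k|\le e^{\phi-|k|y}$,
$$[u-v]_{y-13}\le4e^{-2\phi}\le1,\qquad[u^2u^*-v^2v^*]_{y-13}\le3(2e^\phi)^2\cdot4e^{-2\phi}=48.$$
If $X=[u]_{y-13}>Q$, then (18) and (19) give $(X/2)^3\le64^K(QX+49)$, so $X^2\le112\,Q\,64^K$. As $3\log8<13/2$, we obtain in all cases
$$\phi(y-13)\le\tfrac12\phi(y)+4\log Q.$$

Let $J=\lceil\log_2m\rceil$. If $Y\ge13J$, iteration gives $\phi(Y-13J)\le12\log Q$. The nonconstant mode gives $\phi(y)\ge y-\log Q$. In either case, $Y\le13J+13\log Q$. ∎

**Theorem 4.** *Let $A$ be a solution of (3) that is even in $x$ and is neither spatially uniform nor stationary. Let $I\subset(0,\infty)$ be a compact interval. There is $c>0$ such that the following holds for all large $P$.*

*Suppose that $u$ has trigonometric degree $K$ in $x$ and polynomial degree $M$ in $t$, and that $|u-A|\le2^{-P}$ on a step in $I$ of length $\Delta t\le1$. Then its number of coefficients satisfies*
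$$(2K+1)(M+1)\ge c\,\Delta t\,(P/\log P)^2.$$
*If the step also obeys the Taylor restriction (6), the exponent 2 can be replaced by 3.*

*Proof.* Both claims are immediate if $\Delta t<P^{-3}$ or $\max(K,M)>P^3$, so we exclude these cases. Replace $u$ by its even part in $x$.

If $A_x$ or $A_t$ vanished identically at one time, it would do so at all later times by uniqueness, and at all positive times by analyticity. Hence $\max_x|A_x|$ and $\max_x|A_t|$ are bounded below on $I$. By (13), the same is true of $u$, and its residual satisfies $|r|\le\epsilon=2^{-P/3}$.

We apply Lemma 5 twice, using the identity
$$(1-ic_3)|u|^2u=u+\nu u_{xx}-u_t+r.$$
In the first application, $\theta=2\pi x/L$, $\xi=t$ and $m=K$. In the second, the step is parametrized by $s=\cos\theta$, with $\xi=x$ and $m=M$. In both cases,
$$[u_{xx}]_y\le CK^2[u]_y,\qquad[u_t]_y\le\frac{4M^3}{\Delta t}[u]_y,\qquad[r]_y\le\epsilon e^{3my}.$$
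The first and third bounds are Bernstein's inequalities. The second follows from Markov's inequality in the first application. In the second application it follows because the $l$th Chebyshev coefficient of $u$ is at most $2e^{-ly}[u]_y$, while $|\mathsf T_l'(\cos\theta)|\le l^2e^{ly}$.

Thus (18) holds with $Q=P^{13}$. The lower bounds on $u_x$ and $u_t$ provide, in each case, a nonconstant mode of size at least $cP^{-12}\ge1/Q$. Lemma 5 gives $K,M\ge cP/\log P$, which proves the first claim. Under (6) we also have $M\ge cK^2\Delta t$, which proves the second. ∎

Theorem 4 applies to the chaotic case (4). That solution is even and nonuniform. It is not stationary, because $A_t(\cdot,0)$ contains the mode $\cos(24\pi x/L)$. Suppose that the full coefficient arrays are formed with at least $p$ bits per entry, as in the CNS. Accuracy $2^{-p}$ on a fixed interval then requires $cp^3/\log^2p$ bits, and $cp^4/\log^3p$ bits for a stable Taylor algorithm. Theorem 1 achieves $\widetilde O(p^3)$.

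For long times, call a simulation *safe* up to $T$ if the size of its error alone guarantees reliability. Precisely, let $\mathcal E(t)$ be its maximum error at time $t$. For each $t\le T$, we require every solution within $\mathcal E(t)$ of $A$ at time $t$ to remain within $1/2$ of $A$ until time $T$.

Bounded solutions separate by at most a factor $Ce^{Ct}$, by Duhamel's formula. So Theorem 1 with $p=CT$ gives a safe simulation at cost $\widetilde O(T^4)$.

**Corollary.** *For the standing wave of Theorem 3 and large $T$, every safe Fourier–polynomial simulation with steps of length at most 1 has at least $cT^3/\log^2T$ coefficients. If these are stored with at least as many bits as the simulation has correct bits, they occupy at least $cT^4/\log^2T$ bits. Under (6), they occupy at least $cT^5/\log^3T$ bits.*

*Proof.* By (17), a safe simulation has error at most $Ce^{-T/4}$ on $[0,T/2]$. Apply Theorem 4, with $P=cT$, to each step contained in this interval. The constants are the same for all steps, because time shifts only rotate the phase. These steps have total length at least $T/2-1$, and summing over them proves the claims. ∎

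## 4. Concluding remarks and discussions

The Taylor form of the CNS loses powers of $T$ through its series products and through the stiffness of diffusion. Collocation in space-time removes both losses, provided that its equations are solved by recursion in the number of digits. For the CGLE this reduces the cost from $T^7$ to $T^4$, up to logarithms, with nearly linear dependence on the domain length. The error bound is proved, remains valid through defects, and can be checked from a single run.

The lower bounds concern one-step methods that form full Fourier–polynomial expansions. They are not lower bounds for arbitrary algorithms. In particular, a scheme that preserves a symmetry exactly [27] can exclude the disturbance of Theorem 3, although it cannot exclude chaotic growth within the symmetric class.

The constants have not been optimized, and no implementation is reported. It therefore remains to be determined at which $T$ the new algorithm becomes faster in practice. Another open question is whether the same cost can be reached for flows with no-slip walls, where the linear part is not diagonal in a Fourier basis.
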